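\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}

\title{Heterogeneous Autoregressions in Short $T$ Panels\\ with Arbitrary Initial Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the panel AR(1) model with fixed effects and unit-specific autoregressive coefficients when $T$ is fixed and the initial values are unrestricted. Pesaran and Yang (2024) estimate moments of the coefficients for processes that started in the distant past, and leave the general case open. It is shown that their assumptions on the errors suffice. If $T\ge7$, the first $T-3$ moments are identified in closed form from second and fourth moments of the first differences. The resulting estimator is $\sqrt n$-consistent and asymptotically normal unless every unit has a unit root. Seven periods is the exact threshold: with six, the mean coefficient is not identified, even from the whole distribution of the data. Independence between the coefficients and the error variances cannot be dropped for any $T$. Over the whole parameter space the minimax rate is $n^{-1/6}$, and the estimator attains it. Identification extends to exogenous regressors with heterogeneous slopes.
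\end{abstract}

\section{Introduction}

Households and firms differ in how quickly they recover from shocks, but most micro panels are too short for persistence to be estimated unit by unit. The natural targets are then the moments $\theta_s=E(\phi_i^s)$ of the autoregressive (AR) coefficients, in particular $\mu_\phi=\theta_1$. Chamberlain (2022) and Lee (2026) show that mean restrictions on the errors do not in general identify average coefficients in dynamic panels, and Lee derives bounds.

Existing point identification results add one of three ingredients. The first is stationarity. Robinson (1978) uses it in a model without fixed effects. Pesaran and Yang (2024), henceforth PY, allow for fixed effects and unit roots. Their main theorem gives an asymptotically normal estimator of $\mu_\phi$ for $T\ge4$, provided every stable process started infinitely long ago. The second ingredient is normality. Mavroeidis, Sasaki and Welch (2015) combine Gaussian errors with a completeness condition. Song, Lee and Ng (2026) combine them with a stationary start and finitely many values of the AR coefficient and error variance. The third, used by Tang and Yu (2026), is a strictly exogenous regressor that is independent of the unobservables given the initial value.

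None of these need be available, for example in a cohort of new firms or new workers. PY find by simulation that their estimator is biased when the processes started recently. They name two open problems, non-stationary initialization and time-varying covariates, and question whether either can be solved with $T$ fixed.

This paper solves the first problem, and solves the second at the level of identification. We keep PY's assumptions that the errors are serially independent and that their variance $\sigma_i^2$ is independent of $\phi_i$. The initial value may depend in any way on the parameters of the unit, and the shapes of the error distributions may vary over units and time. The argument has two steps. Certain quadratic forms in the first differences have means that are free of the initial values, and they determine $\theta_s$ once $E(\sigma_i^2)$ is known. Two quartic forms with the same property then determine $E(\sigma_i^2)$.

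We show that $\mu_\phi$ is identified if and only if $T\ge7$ (Theorems \ref{th:id} and \ref{th:six}), and that no value of $T$ suffices if $\sigma_i^2$ may depend on $\phi_i$ (Proposition \ref{pr:indep}). Theorem \ref{th:clt} is the counterpart of PY's main theorem without the initialization condition. For $T\ge13$ it needs only bounded conditional fourth moments of the errors, and for $7\le T\le12$ sixth moments suffice. It excludes the single case in which all units have unit roots. Theorem \ref{th:rate} shows that the $\sqrt n$ rate cannot hold uniformly near that case, and finds the best uniform rate.

Several ideas come from earlier work. For a common AR coefficient, quadratic moment conditions that allow for non-stationary initial values are studied by Ahn and Schmidt (1995) and Bun and Kleibergen (2021). In that model the rate of convergence falls to $n^{-1/4}$ at the unit root; see Kruiniger (2025) and the references there. The link between identification of averages and unbiased estimation at the unit level appears in Lee (2026, Lemma 1) and Bonhomme (2025). Bounding the degree of an estimable function by the number of observations goes back to Halmos (1946).

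Section \ref{model} states the model. Section \ref{cross} derives the moment identities. Section \ref{ident} deals with identification and Section \ref{est} with estimation. Section \ref{concl} concludes. The longer proofs are in the supplement that follows the references.

\section{Model and assumptions}\label{model}

The outcomes $y_{i0},y_{i1},\dots,y_{i,T-1}$ are observed for $i=1,\dots,n$, so that $T$ counts the observed periods, as in PY. They follow
\begin{equation}\label{eq:model}
y_{it}=\alpha_i+\phi_iy_{i,t-1}+u_{it},\qquad t=1,\dots,T-1 .
\end{equation}
Let $\psi_i$ contain $(\alpha_i,\phi_i,\sigma_i^2,y_{i0})$ and any other time-invariant characteristics of unit $i$. The units form a random sample.

\begin{assumption}[errors]\label{a1}
Given $\psi_i$, the errors $u_{it}$ are independent over $t$, with mean zero and variance $\sigma_i^2>0$. Also $E(u_{it}^4)<\infty$.
\end{assumption}

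\begin{assumption}[error variances]\label{a2}
$\sigma_i^2$ is independent of $\phi_i$.
\end{assumption}

\begin{assumption}[autoregressive coefficients]\label{a3}
$\phi_i\in[-1,1]$.
\end{assumption}

\begin{assumption}[first difference]\label{a4}
$E[(\Delta y_{i1})^4]<\infty$.
\end{assumption}

Under random sampling these conditions are implied by Assumptions 1--5 of PY, whatever the starting dates of the processes. They also allow $\phi_i=-1$ and unit roots with drift. Apart from Assumption \ref{a4}, the joint distribution of $(\alpha_i,y_{i0})$ given $(\phi_i,\sigma_i^2)$ is free. A parameter is \emph{identified} if it takes the same value in any two distributions that satisfy the assumptions and give the same law to the observations.

\section{Cross products of first differences}\label{cross}

We drop the subscript $i$ and write
\[
x_t=\Delta y_t,\qquad w=1-\phi,\qquad v=\sigma_i^2,\qquad d_t=\alpha-wy_{t-1}.
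\]
Let $\F_t$ be generated by $\psi$ and $u_1,\dots,u_t$. By (\ref{eq:model}),
\begin{equation}\label{eq:rec}
x_t=d_t+u_t,\qquad d_{t+1}=\phi d_t-wu_t=\phi x_t-u_t,\qquad x_{t+1}=\phi x_t+\Delta u_{t+1}.
\end{equation}
The fixed effect and the initial value affect the differences only through $d_1$. For $1\le a<b\le T-2$ define
\begin{equation}\label{eq:M}
M_{ab}=x_ax_{b+1}-x_{a+1}x_b=x_a\Delta u_{b+1}-x_b\Delta u_{a+1}.
\end{equation}

\begin{lemma}\label{l:quad}
Under Assumptions \ref{a1}, \ref{a3} and \ref{a4},
\[
E(M_{a,a+1}\mid\F_{a-1})=-v(1+w),\qquad E(M_{a,a+h}\mid\F_{a-1})=vw^2\phi^{h-2}\quad(h\ge2).
\]
\end{lemma}

\begin{proof}
For $r\ge a$, (\ref{eq:rec}) shows that $E(x_tu_r\mid\F_{a-1})$ is $0$ if $t<r$, is $v$ if $t=r$, and is $-vw\phi^{t-r-1}$ if $t>r$. Substitute in the last expression in (\ref{eq:M}).
\end{proof}

No linear combination of these means equals $v$. The missing information is in the fourth moments. Define
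\begin{equation}\label{eq:B}
B=(x_2^2-2x_1^2)M_{24}-(x_2-x_1)(x_2+x_3)M_{23}+(x_2^2-x_1^2-x_1x_3)M_{34}.
\end{equation}

\begin{lemma}\label{l:quart}
Under Assumptions \ref{a1}, \ref{a3} and \ref{a4},
\[
E(B\mid\psi)=v^2(1+2w)\ \text{ if }T\ge6,\qquad E(M_{12}M_{45}-B\mid\psi)=v^2w^2\ \text{ if }T\ge7 .
\]
The same holds after any forward shift of the time indices within the sample.
\end{lemma}

See Section \ref{s:quart} for the proof. Neither mean involves $d_1$ or the third and fourth moments of the errors.

\section{Identification of moments of the AR coefficients}\label{ident}

\subsection{Seven periods are sufficient}

Let $\sigma^2=E(\sigma_i^2)$, $\kappa=E(\sigma_i^4)$ and $\omega_j=E(w^j)$. The law of the data determines
\[
D_h=E(M_{1,1+h})\quad(1\le h\le T-3),\qquad b=E(B),\qquad c=E(M_{12}M_{45}-B).
\]

\begin{theorem}\label{th:id}
Suppose Assumptions \ref{a1}--\ref{a4} hold and $T\ge7$. Then $\theta_1,\dots,\theta_{T-3}$ are identified. If $D_2=0$, then $\phi_i=1$ almost surely. Otherwise $c>0$ and
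\begin{equation}\label{eq:id}
\sigma^2=-2D_1-\frac{bD_2}{c},\qquad
\theta_s=1+s+\frac1{\sigma^2}\sum_{h=1}^s(s+1-h)D_h .
\end{equation}
In particular, $\mu_\phi=2+D_1/\sigma^2$.
\end{theorem}

\begin{proof}
Lemmas \ref{l:quad} and \ref{l:quart} and Assumption \ref{a2} give
\begin{equation}\label{eq:four}
D_1=-\sigma^2(1+\omega_1),\quad D_2=\sigma^2\omega_2,\quad b=\kappa(1+2\omega_1),\quad c=\kappa\omega_2 .
\end{equation}
So $D_2=0$ exactly when $w=0$ almost surely. Otherwise $D_2/c=\sigma^2/\kappa$, and $-2D_1-bD_2/c=\sigma^2[2(1+\omega_1)-(1+2\omega_1)]=\sigma^2$. With $\theta_0=1$ and $\theta_{-1}=0$, Lemma \ref{l:quad} also gives $D_h=\sigma^2(\theta_h-2\theta_{h-1}+\theta_{h-2})$ for $h\ge1$. Summing twice yields (\ref{eq:id}).
\end{proof}

\subsection{Necessity of the conditions}

The next result concerns the entire law of the data, and so applies to every estimation method.

\begin{theorem}\label{th:six}
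If $T\le6$, then $\mu_\phi$ is not identified under Assumptions \ref{a1}--\ref{a4}. More precisely, there is a constant $N_*$ with the following property. Let $H$ be any distribution whose support is a finite set of at least $N_*$ rationals in $(0,1)$. Let $G$ be any distribution whose support is a finite set of at least six positive numbers. Then there is a finitely supported distribution that satisfies the assumptions, has $\phi_i\sim H$ and $\sigma_i^2\sim G$, and whose identified set for $\mu_\phi$ contains an open interval.
\end{theorem}

The proof, in Section \ref{s:six}, reduces the question to polynomial statistics and then shows that with six periods these fall one equation short. The example does not rely on a degenerate initial value; see Remark \ref{r:start}.

\begin{proposition}\label{pr:indep}
If Assumption \ref{a2} is dropped, $\mu_\phi$ is not identified for any $T$. This remains true if, given $(\phi_i,\sigma_i^2)$, the errors are i.i.d., bounded and symmetric and $y_{it}$ is covariance stationary.
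\end{proposition}

\begin{proof}
Let $\varepsilon_0,\dots,\varepsilon_{T-1}$ be i.i.d., equal to $0$ with probability $1-v$ and to $\pm1$ with probability $v/2$ each. For $|\phi|<1$ set $\alpha=0$, $y_0=\varepsilon_0/\sqrt{1-\phi^2}$ and $u_t=\varepsilon_t$. The law $P_{\phi,v}$ of the observations is a polynomial in $v$ of degree at most $T$, and $P_{\phi,0}$ is the point mass $\delta_0$. Its difference of order $T+1$ vanishes, so with $v_j=j/(T+1)$,
\[
\sum_{j=1}^{T+1}(-1)^{j+1}\binom{T+1}{j}P_{\phi,v_j}=\delta_0\qquad\text{for every }|\phi|<1 .
\]
Draw $j\in\{1,\dots,T+1\}$ with probability proportional to $\binom{T+1}{j}$ and set $\sigma_i^2=v_j$. In one design let $\phi_i=\phi'$ for odd $j$ and $\phi_i=\phi''\ne\phi'$ for even $j$. In a second design interchange $\phi'$ and $\phi''$. By the last display the two designs give the same law. Their values of $\mu_\phi$ differ by $(\phi'-\phi'')/(2^{T+1}-1)$.
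\end{proof}

\subsection{Exogenous regressors}

Now add a term $\beta_i'z_{it}$ to (\ref{eq:model}), with $k\ge1$ observed regressors. Include $\beta_i$ and $Z_i=(z_{i1},\dots,z_{i,T-1})$ in $\psi_i$, so that the regressors are strictly exogenous. They may be correlated with $\alpha_i$, $\beta_i$, $\phi_i$ and $y_{i0}$.

\begin{proposition}\label{pr:cov}
Suppose Assumptions \ref{a1} and \ref{a3} hold, Assumption \ref{a2} holds conditionally on $Z_i$, all $\Delta y_{it}$ have finite fourth moments, and $Z_i$ has a Lebesgue density. If $T\ge4k+9$, then $\theta_1,\dots,\theta_{T-3}$ are identified.
\end{proposition}

See Section \ref{s:cov} for the proof.

\section{Estimation of the moments of the AR coefficients}\label{est}

\subsection{A plug-in estimator}

We return to model (\ref{eq:model}). Let $D_{ih}$ be the average over $a$ of $M_{a,a+h}$ for unit $i$. Let $b_i$ and $c_i$ be quartic forms in the differences with conditional means $v^2(1+2w)$ and $v^2w^2$. The \emph{basic choice} averages the two statistics of Lemma \ref{l:quart} over the available time shifts. Denote the cross-section means by $\hat D_h$, $\hat b$ and $\hat c$. If $\hat D_2>n^{-1/3}|\hat D_1|$, set
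\begin{equation}\label{eq:est}
\hat\sigma^2=-2\hat D_1-\frac{\hat b\hat D_2}{\hat c},\qquad
\hat\theta_s=1+s+\frac1{\hat\sigma^2}\sum_{h=1}^s(s+1-h)\hat D_h .
\end{equation}
Otherwise, or if a denominator vanishes, set $\hat\theta_s=1$. Write $\theta=(\theta_1,\dots,\theta_{T-3})'$. When $c>0$, put $\lambda=D_2/c$ and let $\zeta_i$ have elements
\begin{align*}
\zeta_{is}&=\frac1{\sigma^2}\Big[\sum_{h=1}^s(s+1-h)(D_{ih}-D_h)+(1+s-\theta_s)\xi_i\Big],\\
\xi_i&=-2D_{i1}-\lambda b_i-\sigma^2-\frac bc(D_{i2}-\lambda c_i).
\end{align*}

\begin{theorem}\label{th:clt}
Suppose Assumptions \ref{a1}--\ref{a4} hold and $T\ge7$ is fixed. Then $\hat\theta\to_p\theta$ as $n\to\infty$. If in addition $\Pr(\phi_i=1)<1$ and $b_i,c_i$ have finite variances, then
\[
\sqrt n(\hat\theta-\theta)\to_dN(0,V_\theta),\qquad V_\theta=E(\zeta_i\zeta_i').
\]
A consistent estimator of $V_\theta$ is $n^{-1}\sum_i\hat\zeta_i\hat\zeta_i'$, where $\hat\zeta_i$ replaces the population quantities in $\zeta_i$ by their estimates.
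\end{theorem}

\begin{proof}
The $D_{ih}$ have finite variances, so $\hat D_h-D_h=O_p(n^{-1/2})$. If $\phi_i=1$ almost surely, then $D_2=0$ and $D_1\ne0$, so $\hat\theta_s=1=\theta_s$ with probability tending to one. Otherwise $D_2>0$, and (\ref{eq:est}) applies with probability tending to one. The map in (\ref{eq:id}) is smooth where $c>0$ and $\sigma^2>0$, and $\zeta_i$ is its derivative applied to the centred statistics of unit $i$. The claims follow from the law of large numbers, the central limit theorem and the delta method.
\end{proof}

The limit distribution of $\hat\theta_2-\hat\theta_1^2$, which estimates $Var(\phi_i)$, follows in the same way. The variance condition clearly holds if the differences have eighth moments. Less is needed.

\begin{proposition}\label{pr:mom}
Suppose Assumptions \ref{a1}--\ref{a4} hold, and let $C$ denote a finite constant.

(a) If $T\ge7$, $E(u_{it}^6\mid\psi_i)\le C$ and $E[(\Delta y_{i1})^6]<\infty$, the basic choice of $b_i,c_i$ has finite variances.

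(b) If $T\ge13$, there is an explicit choice of $b_i,c_i$ that has finite variances whenever $E(u_{it}^4\mid\psi_i)\le C$.
\end{proposition}

See Section \ref{s:mom} for the proof.

\subsection{The best uniform rate}

The term $\xi_i$ contains $1/c$, which is large when almost all $\phi_i$ are near one. Some loss of precision there is unavoidable. Let $\mathcal M_K$ be the set of distributions that satisfy Assumptions \ref{a1}--\ref{a4} with $\sigma^2\ge1/K$ and $E[(\Delta y_{it})^8]\le K$ for all $t$.

\begin{theorem}\label{th:rate}
Fix $T\ge7$ and a sufficiently large $K$.

(a) $\hat\theta-\theta=O_p(n^{-1/6})$ uniformly over $\mathcal M_K$.

(b) There is $\delta_0>0$ such that, for all large $n$, every estimator $\tilde\mu$ satisfies
\[
\sup_{\mathcal M_K}\Pr\big(|\tilde\mu-\mu_\phi|\ge\delta_0n^{-1/6}\big)\ge\tfrac14 .
\]
This bound holds even if the errors are known to be Gaussian.
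\end{theorem}

See Section \ref{s:rate} for the proof.

\section{Conclusion}\label{concl}

Heterogeneous dynamics and arbitrary initial values can be handled together with $T$ fixed. Under PY's assumptions on the errors, seven periods are necessary and sufficient to identify the mean AR coefficient, and a closed-form estimator attains the minimax rate. When a stationary start is credible, PY's estimator remains useful, since it needs only four periods and uses only second moments.

Some questions remain. We make no claim of efficiency and have not studied small sample performance. The examples behind Theorem \ref{th:six} use discrete errors whose shape may change over time, so stronger assumptions on the errors might lower the threshold. The negative results show that point identification fails, not that the identified sets are wide. The values of $T$ in Propositions \ref{pr:cov} and \ref{pr:mom}(b) are not claimed to be minimal.

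\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Ahn, S. C. and P. Schmidt (1995). Efficient estimation of models for dynamic panel data. \emph{Journal of Econometrics} 68, 5--27.

Bonhomme, S. (2025). Back to feedback: Dynamics and heterogeneity in panel data. arXiv:2512.17576.

Bun, M. J. G. and F. Kleibergen (2021). Identification robust inference for moments based analysis of linear dynamic panel data models. arXiv:2105.08346.

Chamberlain, G. (2022). Feedback in panel data models. \emph{Journal of Econometrics} 226, 4--20.

Halmos, P. R. (1946). The theory of unbiased estimation. \emph{Annals of Mathematical Statistics} 17, 34--43.

Kruiniger, H. (2025). A further look at Modified ML estimation of the panel AR(1) model with fixed effects and arbitrary initial conditions. arXiv:2508.20753.

Lee, W. (2026). Identification and estimation of dynamic random coefficient models. arXiv:2505.01600.

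Mavroeidis, S., Y. Sasaki and I. Welch (2015). Estimation of heterogeneous autoregressive parameters with short panel data. \emph{Journal of Econometrics} 188, 219--235.

Pesaran, M. H. and L. Yang (2024). Heterogeneous autoregressions in short $T$ panel data models. arXiv:2306.05299.

Robinson, P. M. (1978). Statistical inference for a random coefficient autoregressive model. \emph{Scandinavian Journal of Statistics} 5, 163--168.

Song, M., S. Lee and S. Ng (2026). Empirical Bayes estimation in heterogeneous coefficient panel models. arXiv:2601.07059.

Tang, X. and P. Yu (2026). Estimation of random-coefficient dynamic panel data models with a fixed $T$. arXiv:2608.23988.
\par}

\newpage
\setcounter{section}{0}
\renewcommand{\thesection}{S}
\setcounter{lemma}{0}
\renewcommand{\thelemma}{S.\arabic{lemma}}
\renewcommand{\theremark}{S.\arabic{remark}}
\section{Supplement}

\subsection{Proof of Lemma \ref{l:quart}: Fourth-order identities}\label{s:quart}

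Write $e=d_3=\phi x_2-u_2$ and $k_t=E(u_t^3\mid\psi)$. From (\ref{eq:rec}) and (\ref{eq:M}),
\begin{gather*}
E(M_{23}\mid\F_2)=eu_2-v,\quad E(M_{24}\mid\F_2)=\phi eu_2+wv,\quad E(M_{34}\mid\F_2)=-(1+w)v,\\
E(u_3M_{23}\mid\F_2)=-v(2e+wx_2)-k_3,\qquad E(u_3M_{34}\mid\F_2)=\phi ev-wk_3 .
\end{gather*}
Put $x_3=e+u_3$ in (\ref{eq:B}) and use $x_2-\phi x_1=u_2-u_1$. This gives
\[
E(B\mid\F_2)=eu_2G_1+vG_2+k_3(u_2-u_1),
\]
where
\begin{align*}
G_1&=\phi(x_2^2-2x_1^2)-(x_2-x_1)(x_2+e),\\
G_2&=wx_2^2+\phi x_1^2-(1+w)x_1x_2+3x_2e-(1+2\phi)x_1e .
\end{align*}
Now substitute $x_2=d_2+u_2$ and $e=\phi d_2-wu_2$. Since $\phi x_1-d_2=u_1$, we have $G_1=G_0+u_1u_2$ with $G_0=-d_2^2+(1+\phi)x_1d_2-2\phi x_1^2$. Hence
\begin{align*}
E(eu_2G_1\mid\F_1)&=-wvG_0+u_1(\phi d_2v-wk_2),\\
E(G_2\mid\F_1)&=(w+3\phi)d_2^2+\phi x_1^2-(2+2\phi^2)x_1d_2-2wv .
\end{align*}
On substituting $d_2=\phi x_1-u_1$, the terms in $x_1^2$ cancel and
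\[
E(B\mid\F_1)=v\big[(3-4\phi)x_1u_1+2u_1^2-2wv\big]-(wk_2+k_3)u_1 .
\]
Therefore $E(B\mid\psi)=v^2(5-4\phi-2w)=v^2(1+2w)$.

Next, $M_{12}$ is $\F_3$-measurable. Applying Lemma \ref{l:quad} twice gives $E(M_{12}M_{45}\mid\psi)=v^2(1+w)^2$, and the second identity follows. For a shift by $r$ periods, condition on $\F_r$ instead of $\psi$. \qed

\subsection{Proof of Theorem \ref{th:six}: Six periods are not enough}\label{s:six}

It suffices to take $T=6$. Set $y_0=0$, so that $d_1=\alpha$. Let $\Phi$ and $\mathcal V$ be the supports of $H$ and $G$. A \emph{type} is $\tau=(\phi,v,\alpha,F_1,\dots,F_5)$, where $\phi\in\Phi$, $v\in\mathcal V$, $\alpha\in\Q$, and each error law $F_t$ is finitely supported on $\Q$ with mean zero and variance $v$. Such a law can be made to charge any given finite set of rationals: give those points small masses, and correct the mean and variance using $0$ and two distant points.

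Let $P_\tau$ and $E_\tau$ denote the law and expectation of the data for type $\tau$. A finite mixture of types, with $\psi=\tau$, satisfies Assumptions \ref{a1}--\ref{a4} if its $(\phi,v)$ marginal is a product. Call $h:\Phi\times\mathcal V\to\mathbb R$ \emph{estimable} if some function $g:\Q^5\to\mathbb R$, with no regularity required, has $E_\tau g=h(\phi,v)$ for all $\tau$.

\begin{lemma}\label{l:dual}
If a signed measure $\nu$ on $\Phi\times\mathcal V$ annihilates all estimable functions, then it is the marginal of a finitely supported signed measure $\pi$ on types with $\sum_\tau\pi(\tau)P_\tau=0$.
\end{lemma}

\begin{proof}
The marginals of such $\pi$ form a subspace $\mathcal N$ of a finite-dimensional space. If $h\perp\mathcal N$, then $P_\tau\mapsto h(\phi,v)$ defines a linear functional on the span of the $P_\tau$. Extend it to all finitely supported signed measures on $\Q^5$, and let $g$ be its value on point masses. Then $E_\tau g=h(\phi,v)$. So every element of $\mathcal N^\perp$ is estimable, and $\nu\in\mathcal N^{\perp\perp}=\mathcal N$.
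\end{proof}

\begin{lemma}\label{l:poly}
There is an absolute constant $N$ such that, if $|\Phi|\ge N$, every estimable function is the mean of a polynomial $g$ of degree at most $N$.
\end{lemma}

\begin{proof}
We show by descending induction on $r=5,\dots,0$ that $g$ can be replaced, without changing any $E_\tau g$, by a finite sum
\[
\sum_jg_j(x_1,\dots,x_r)P_j(x_{r+1},\dots,x_5),
\]
where the $P_j$ are polynomials of degree at most an absolute constant $N_r$. This is trivial for $r=5$. Suppose it holds for some $r\ge1$.

Write $\mathbf F=(v,F_{r+1},\dots,F_5)$, and let $f_j(d,\phi,\mathbf F)$ be the mean of $P_j$ when $d_{r+1}=d$. It is a polynomial in $(d,\phi)$. If one $f_j$ is a linear combination of the others, replacing $P_j$ by the same combination leaves every $E_\tau g$ unchanged. So we may take the $f_j$ to be linearly independent. Fix $\alpha$ and $\mathbf F$, and regard
\[
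\Gamma_\phi=\sum_jg_j\,f_j(\alpha-wy_r,\phi,\mathbf F)
\]
as a function of $(y_1,\dots,y_r)\in\Q^r$. For $\phi\in\Phi$ it equals $E_\tau(g\mid\F_r)$. It is a polynomial in $\phi$ of degree at most $5N_r$.

We work in the commutative ring of linear combinations of translations of $\Q^r$. For $\mathbf c\in\Q^r$, let $\mathfrak a(\mathbf c)$ be the ideal generated by the difference operators with steps $q\mathbf c$, $q\in\Q$. If $\mathbf c$ is a rational combination of vectors $\mathbf c_j$, then $\mathfrak a(\mathbf c)\subset\sum_j\mathfrak a(\mathbf c_j)$.

A change in $u_t$ moves $(y_1,\dots,y_r)$ along $\mathbf c_t(\phi)=(0,\dots,0,1,\phi,\dots,\phi^{r-t})$. For $\phi\in\Phi$, the mean of $\Gamma_\phi$ is linear in each of $F_1,\dots,F_r$ and takes the same value for all admissible choices. A third-order difference, taken at any point, is a signed measure whose moments of orders $0,1,2$ vanish. It is therefore a multiple of the difference of two admissible error laws. Hence $\prod_{t\le r}\mathfrak a(\mathbf c_t(\phi))^3$ annihilates $\Gamma_\phi$.

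Let $\mathfrak I$ be the ideal that annihilates $\Gamma_\phi$ for all real $\phi$. Choose 25 disjoint blocks $J\subset\Phi$ of $5N_r+1$ points each. By interpolation in $\phi$,
\begin{equation}\label{eq:block}
\prod_{\phi\in J}\prod_{t\le r}\mathfrak a(\mathbf c_t(\phi))^3\subset\mathfrak I\qquad\text{for each block }J .
\end{equation}
A \emph{selection} picks one pair $(\phi_J,t_J)\in J\times\{1,\dots,r\}$ for each block. Then
\begin{equation}\label{eq:sel}
\prod_{\text{selections}}\ \sum_J\mathfrak a(\mathbf c_{t_J}(\phi_J))^3\subset\mathfrak I .
\end{equation}
Indeed, each term in the expansion of (\ref{eq:sel}) contains all the factors of (\ref{eq:block}) for some block. Otherwise one missing pair from each block would form a selection, and that selection contributes one of its own pairs to the term.

In any selection some value of $t$ occurs at least five times. By the Vandermonde determinant, the span of the corresponding vectors contains the last unit vector $\mathbf e_r$. So $\mathfrak a(\mathbf e_r)\subset\sum_J\mathfrak a(\mathbf c_{t_J}(\phi_J))$, and each factor in (\ref{eq:sel}) contains $\mathfrak a(\mathbf e_r)^{51}$. Thus $\mathfrak a(\mathbf e_r)^L\subset\mathfrak I$ for a constant $L$ that depends only on $N_r$.

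A function on $\Q$ whose differences of order $L$ all vanish is a polynomial of degree below $L$, because this is true on each lattice $\mathbb Z/q$. So $\Gamma_\phi$ is such a polynomial in $y_r$, for every $\alpha$, $\phi$ and $\mathbf F$. It is also a polynomial in $\alpha$ of degree at most $N_r$. Substituting $\alpha=d+wy_r$ shows that $\sum_jg_jf_j(d,\phi,\mathbf F)$ is a polynomial in $y_r$ of degree below $L+N_r$. By linear independence, so is each $g_j$. This gives the claim for $r-1$, with $N_{r-1}=L+2N_r$.
\end{proof}

The mean of a polynomial $g$ is a polynomial in $\phi$, $v$, $\alpha$ and the higher moments of the errors. Let $\mathcal P_1$ be the span of $1+w$, $w^2$ and $w^3$. Let $\mathcal P_2$ be the space of polynomials $p$ such that some quartic form in $x_1,\dots,x_5$ has mean identically equal to $v^2p$.

\begin{lemma}\label{l:deg}
If $|\Phi|>4N$ and $|\mathcal V|\ge6$, every estimable function has the form $p_0+vp_1+v^2p_2$, with $p_0$ constant, $p_1\in\mathcal P_1$ and $p_2\in\mathcal P_2$.
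\end{lemma}

\begin{proof}
Take $g$ from Lemma \ref{l:poly}. Its mean has degree at most $4N$ in $\phi$ and at most $5$ in $v$. For given $v$, the higher moments of admissible laws fill an open set. So the terms involving $\alpha$ or higher moments vanish on $\Phi\times\mathcal V$, and hence identically. By homogeneity, the odd parts of $g$ have mean zero, and the part of degree $2k$ has mean $v^kp_k$ for a polynomial $p_k$ in $\phi$. Clearly $p_0$ is constant.

Put $\epsilon_t=\alpha+u_t$, so that $y_t=\phi y_{t-1}+\epsilon_t$. Use as free variables $\alpha=E\epsilon_t$, $\beta=E\epsilon_t^2$ and the higher raw moments of the $\epsilon_t$. The mean of any monomial in $\epsilon_1,\dots,\epsilon_5$ has degree at most $5$ in $\alpha$. Since $v^k=(\beta-\alpha^2)^k$, it follows that $p_k=0$ for $k\ge3$.

The mean of the quadratic part has no term in $\alpha^2$, so this part vanishes at $x=(1,\phi,\dots,\phi^4)$ for all $\phi$. Its coefficients on the monomials $x_ax_b$ with a given $a+b$ therefore sum to zero. It is thus a combination of the $M_{ab}$, and $p_1\in\mathcal P_1$ by Lemma \ref{l:quad}.
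\end{proof}

\begin{lemma}\label{l:class}
Every $p\in\mathcal P_2$ of degree at most three is a multiple of $1+2w$.
\end{lemma}

\begin{proof}
Let the quartic form $g$ have mean $v^2p$. Write $d=d_1$ and treat $\phi$ as an indeterminate. The mean has no term in $d^4$, $dE(u_t^3)$ or $E(u_t^4)$. This gives the following condition for each $t$:
\begin{center}
$(C_t)$: if $u_t=u$ and all other errors are zero, then $g$ is divisible by $d^2u$.
\end{center}

\emph{Step 1.} If only $u_1=u$ is nonzero, then $x=(x_1,e,e\phi,e\phi^2,e\phi^3)$, with $d=e+wx_1$ and $u=\phi x_1-e$. By $(C_1)$, $g=d^2u(A_1x_1+A_2e)$ with $A_1,A_2\in\mathbb R[\phi]$. The coefficient of $x_1^4$, namely $w^2\phi A_1$, must be constant, so $A_1=0$. The coefficient of $x_1^3e$, namely $w^2\phi A_2$, has degree at most three, so $A_2$ is constant. Then $-A_2=g(0,1,0,0,0)$, which is zero by $(C_2)$ at $\phi=1$ and $d=0$. So $g$ vanishes on these paths.

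\emph{Step 2.} If only $u_1$ and $u_2$ are nonzero, then $x=(x_1,x_2,e,e\phi,e\phi^2)$, with
\[
u_1=\phi x_1-wx_2-e,\qquad u_2=\phi x_2-e .
\]
On these paths the coefficient of $e^j$ in $g$ has degree at most $2j$ in $\phi$. By Step 1, $u_2$ divides $g$. At $e=0$, $g$ is then both free of $\phi$ and divisible by $\phi$, so $e$ divides $g$ as well. When $u_1=0$ we have $x_1=d$, so $(C_2)$ gives
\[
g=eu_2\big[\ell x_1^2+u_1(a_1x_1+a_2x_2+\gamma e)\big],\qquad \ell,a_1,a_2,\gamma\in\mathbb R[\phi].
\]
The terms linear in $e$ show that $wa_2$, $\phi a_2-wa_1$ and $\ell+\phi a_1$ have degree at most one. So $a_1,a_2$ are constants and $\ell=\ell_0+\ell_1\phi$. The coefficient of $x_1x_2e^2$ then shows that $\gamma=\gamma_0+\gamma_1\phi+\gamma_2\phi^2$. Define
\[
U_0=M_{13}+M_{23},\qquad U_1=M_{14}+M_{24},\qquad V=(x_1+x_2)M_{24}-(x_2+x_3)M_{23}.
\]
On these paths $M_{23}=eu_2$, $M_{24}=\phi eu_2$, $U_0=eu_1$, $U_1=\phi eu_1$ and $V=eu_1u_2$. The paths are dense in the irreducible quadric $M_{34}=0$. Hence, for some quadratic form $Q$,
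\begin{align*}
g={}&x_1^2(\ell_0M_{23}+\ell_1M_{24})+(a_1x_1+a_2x_2)V\\
&+\gamma_0M_{23}U_0+\gamma_1M_{24}U_0+\gamma_2M_{24}U_1+M_{34}Q .
\end{align*}

\emph{Step 3.} If only $u_4=u$ is nonzero, all terms except $M_{34}Q$ are divisible by $d^2$, and $M_{34}=-u(x_3+x_4)$. By $(C_4)$, $d^2$ divides $Q$ on these paths. The coefficient of $u^2$ shows that $Q$ has no terms in $x_4,x_5$ alone. Write its remaining terms in $x_4,x_5$ as $x_4L+(x_4+x_5)L'$, with $L,L'$ linear in $x_1,x_2,x_3$. The coefficient of $du$ gives $L(1,\phi,\phi^2)+\phi L'(1,\phi,\phi^2)=0$. So $L'=\eta_1x_1+\eta_2x_2$ and $L=-\eta_1x_2-\eta_2x_3$, and
\[
Q=\eta_1(M_{13}+M_{14})+\eta_2(M_{23}+M_{24})+\sum_{i\le j\le3}q_{ij}x_ix_j .
\]

\emph{Step 4.} If only $u_3=u$ is nonzero, then $(x_1,\dots,x_4)=(d,\phi d,\phi^2d+u,\phi^3d-wu)$, and by (\ref{eq:M}),
\[
M_{13}=-x_1u,\quad M_{14}=0,\quad M_{23}=-(x_2+x_3)u,\quad M_{34}=-M_{24}=x_4u .
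\]
Also $V\equiv u^3$ modulo $d$. The coefficient of $u^4$ in $g$ is $\gamma_0-w(\gamma_1-w\gamma_2+q_{33}-\eta_2\phi)$. By $(C_3)$ it vanishes, so $\gamma_0=0$, $\gamma_2=\eta_2$ and $\gamma_1+q_{33}=\eta_2$. The coefficient of $du^3$ is then
\[
a_1+a_2\phi-w\big[\gamma_1-\eta_1+q_{13}+(q_{23}-q_{33})\phi+q_{33}\phi^2\big].
\]
It also vanishes, so $q_{33}=q_{23}=0$, $\gamma_1=\eta_2$ and $a_1=-a_2=\eta_2-\eta_1+q_{13}$. Thus, for a quadratic form $Q_1$,
\begin{align*}
g={}&x_1^2(\ell_0M_{23}+\ell_1M_{24})+M_{34}Q_1(x_1,x_2)+a_1\big[(x_1-x_2)V+x_1x_3M_{34}\big]\\
&+\eta_1M_{34}(M_{13}+M_{14}+x_1x_3)+\eta_2\big[M_{24}(U_0+U_1)+M_{34}(M_{23}+M_{24}-x_1x_3)\big].
\end{align*}

\emph{Step 5.} In the variables used in the proof of Lemma \ref{l:deg}, $p$ is the coefficient of $\alpha^4$ in the mean. It is therefore the sum of the coefficients in $g$ of the products of four distinct $\epsilon_t$. Give $y_t$ weight $t$. Since $y_t=\sum_{r\le t}\phi^{t-r}\epsilon_r$, a monomial in the $y_t$ of weight $W$ contributes powers of $\phi$ no higher than $W-10$, and this power comes only from $\epsilon_1\epsilon_2\epsilon_3\epsilon_4$.

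No term of $g$ has weight above 15, and the part of weight 15 is
\[
\eta_2\big(y_2y_3y_5^2-y_2y_4^2y_5-y_3^2y_4y_5+y_3y_4^3\big).
\]
So the coefficient of $\phi^5$ in $p$ is $\eta_2(8-12-12+18)=2\eta_2$, and $\eta_2=0$. The part of weight 14 is then
\[
\eta_1\big(y_1y_3y_5^2-y_1y_4^2y_5-y_2y_3y_4y_5+y_2y_4^3\big).
\]
So the coefficient of $\phi^4$ is $\eta_1(4-6-8+12)=2\eta_1$, and $\eta_1=0$.

\emph{Step 6.} By (\ref{eq:B}), $B=(x_2-x_1)V-x_1^2M_{24}+(x_2^2-x_1^2-x_1x_3)M_{34}$. Hence
\[
g+a_1B=x_1^2(\ell_0M_{23}+\ell_1'M_{24})+M_{34}Q_2(x_1,x_2)
\]
for a constant $\ell_1'$ and a quadratic form $Q_2$. The mean of the left side has no term in $d^2v$. By Lemma \ref{l:quad} this requires $\ell_1'w^2=(1+w)[\ell_0+Q_2(1,\phi)]$. Setting $w=-1$ gives $\ell_1'=0$, and then $Q_2=-\ell_0x_1^2$. So $g+a_1B=\ell_0x_1^2(M_{23}-M_{34})$, which has mean zero. By Lemma \ref{l:quart}, $p=-a_1(1+2w)$.
\end{proof}

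\noindent\emph{Completion of the proof.} Take $N_*=4N+17$. Write $H(p)$ for the mean of $p$ under $H$, and $\omega_1=H(w)$. Define a linear functional $\Lambda$ by
\[
\Lambda(1)=0,\qquad \Lambda(p)=\frac{kH(p)}{1+k\omega_1}\quad\text{for }p\in\mathcal P_k,\ k=1,2 .
\]
The constants and $\mathcal P_1$ together span the polynomials of degree at most three, as a direct sum. The first two rules give $\Lambda(w)=1$, and hence $\Lambda(1+2w)=2$, which agrees with the rule for $\mathcal P_2$. By Lemma \ref{l:class} there is no other overlap, so $\Lambda$ is well defined. The polynomials involved have degree at most 16, so $\Lambda$ can be represented by a signed measure on $\Phi$.

For small $|\varepsilon|$, $H_\varepsilon=H+\varepsilon\Lambda$ is a probability distribution. On $\mathcal P_k$ it satisfies $H_\varepsilon(p)=\rho_kH(p)$, where $\rho_k=1+k\varepsilon/(1+k\omega_1)$. Choose distributions $G_\varepsilon$ on $\mathcal V$ that tend to $G$ as $\varepsilon\to0$ and have $G_\varepsilon(v^k)=G(v^k)/\rho_k$ for $k=1,2$. By Lemma \ref{l:deg},
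\[
\nu_\varepsilon=H_\varepsilon\otimes G_\varepsilon-H\otimes G
\]
annihilates all estimable functions, and $\nu_\varepsilon\to0$.

Apply Lemma \ref{l:dual} to a basis of the space of such measures and extend linearly. This gives signed measures $\pi_\varepsilon\to0$, on one fixed finite set of types, with marginals $\nu_\varepsilon$ and $\sum_\tau\pi_\varepsilon(\tau)P_\tau=0$. Let $\pi_0$ be a finitely supported probability distribution on types that has marginal $H\otimes G$ and charges every type in that set. For small $|\varepsilon|$, $\pi_0+\pi_\varepsilon$ is a probability distribution with marginal $H_\varepsilon\otimes G_\varepsilon$. It satisfies the assumptions, gives the same law to the data as $\pi_0$, and has mean AR coefficient $H(\phi)-\varepsilon$. \qed

\begin{remark}\label{r:start}
The example can be rebuilt so that $y_0$ is itself generated by (\ref{eq:model}) from a bounded, unobserved $y_{-1}$, as in PY. For large $R$, take three laws on $\{-R,0,R\}$ with variance $v$ and distinct small means. They are linearly independent, so some combination of them, with weights summing to one, equals $\delta_0$. Each is the law of $\alpha+\phi y_{-1}+u_0$ for a suitable $y_{-1}$ and an error $u_0$ with mean zero and variance $v$. Replace each type in $\pi_\varepsilon$ by this combination of three new types, and build $\pi_0$ on the new types.
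\end{remark}

\subsection{Proof of Proposition \ref{pr:cov}: Exogenous regressors}\label{s:cov}

Condition on $Z_i$ throughout. Over a window of $\ell\ge2k+4$ consecutive periods, stack the outcomes, lagged outcomes, errors and regressors in $y$, $y_{-1}$, $u$ and $Z$. Let $S$ be skew-symmetric with $S\one=0$ and $SZ=0$. Since $y_{-1}'Sy_{-1}=0$,
\begin{equation}\label{eq:skew}
y'Sy_{-1}=u'Sy_{-1}.
\end{equation}
This statistic depends only on first differences. Given $\psi$ and the errors before the window, its mean is $vp_S(\phi)$, where $p_S(\phi)=\sum_{t<r}S_{tr}\phi^{r-t-1}$. Because $\one'S=0$, we have $\sum_{t<r}(r-t)S_{tr}=0$. So $p_S$ lies in the space $\mathcal R_\ell$ of polynomials in $\phi$ of degree at most $\ell-2$ with $p(1)+p'(1)=0$. This space has dimension $\ell-2$.

We claim that $S\mapsto p_S$ is onto $\mathcal R_\ell$ for almost every $Z$. Every admissible $S$ has the form $\Pi A\Pi$, where $A$ is skew-symmetric and $\Pi$ projects off the columns of $(\one,Z)$. Where $(\one,Z)$ has full rank, the map $A\mapsto p_{\Pi A\Pi}$ is rational in $Z$. So it suffices to find one such $Z$ at which the map is onto.

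Let the regressors be dummies for periods $k+3,\dots,2k+2$ of the window. For three other periods $t<r<q$, the matrix with $S_{tr}=S_{rq}=-S_{tq}=1$ and no other entries above the diagonal is admissible. For $h\le k$ use the triple $(1,2,h+2)$. For $k<h\le\ell-2$ use $(t,t+h,t+h+1)$ with $t=\max(1,2k+3-h)$. In both cases $p_S=1+\phi^{h-1}-\phi^h$. These polynomials form a basis of $\mathcal R_\ell$, which proves the claim.

The full sample therefore identifies $\sigma^2E(p)$ for all $p\in\mathcal R_{T-1}$. The sample also contains two disjoint windows of length $2k+4$, and $1+w$ and $w^2$ lie in $\mathcal R_{2k+4}$. Products of statistics from the two windows identify $\kappa E(1+w)^2$ and $\kappa E(w^4)$. If the latter is zero, then $\phi=1$ almost surely. Otherwise, since $w^4\in\mathcal R_{T-1}$, the ratio $\sigma^2/\kappa$ is identified. Then so is
\[
\sigma^2=\sigma^2E[2(1+w)+w^2]-\frac{\sigma^2}{\kappa}\,\kappa E(1+w)^2 .
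\]
For $s\le T-3$ we have $\phi^s-1-s\in\mathcal R_{T-1}$, so $E(\phi_i^s\mid Z_i)$ is identified. Averaging over $Z_i$ completes the proof. \qed

\subsection{Proof of Proposition \ref{pr:mom}: Moment requirements}\label{s:mom}

Regard each statistic as a polynomial in $d_1,u_1,u_2,\dots$, with coefficients that are bounded functions of $\phi$. Suppose it has degree at most $j$ in each variable. By conditional independence, its variance is finite if $E(d_1^{2j})<\infty$ and $E(u_t^{2j}\mid\psi)\le C$.

(a) The means in Lemma \ref{l:quart} contain neither $d_1^4$ nor $E(u_t^4\mid\psi)$. So the monomials $d_1^4$ and $u_t^4$ are absent, and we can take $j=3$.

(b) We construct statistics with $j=2$ from $x_1,\dots,x_{12}$. Let $\mathcal L$ be the span of the $M_{ab}$ with $8\le a<b\le11$. For an indeterminate $\phi$, put $e_t=x_t-\phi x_{t-1}$ and
\[
W_1=e_{10}^2-e_9e_{11},\qquad W_2=e_{10}e_{11}-e_9e_{12},\qquad W_3=e_{11}^2-e_{10}e_{12}.
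\]
These are quadratics in $\phi$ with coefficients in $\mathcal L$, because (with $M_{aa}=0$)
\[
e_ae_{b+1}-e_{a+1}e_b=M_{ab}-\phi(M_{a-1,b}+M_{a,b-1})+\phi^2M_{a-1,b-1}.
\]
At the true $\phi$, $e_t=\Delta u_t$. So $W_1,W_2,W_3$ then depend only on $u_8,\dots,u_{12}$, and have means $2v$, $-v$ and $2v$.

With $r_t=e_t-\rho e_{t-1}$ we have $W_3-\rho W_2+\rho^2W_1=r_{11}^2-r_{10}r_{12}$, which is symmetric in $(\phi,\rho)$. Setting $\rho=1$ gives
\begin{equation}\label{eq:sym}
W_3(\phi)-W_2(\phi)+W_1(\phi)=W_3(1)-\phi W_2(1)+\phi^2W_1(1).
\end{equation}

Let $R_1,\dots,R_6$ be polynomials in $\phi$ with coefficients in $\mathcal L$ and $\deg R_t\le6-t$. Define a skew-symmetric $7\times7$ matrix $S$, with entries in $\mathcal L$, by $R_t=\sum_{r>t}S_{tr}\phi^{r-t-1}$. Comparing coefficients shows that $S\one=0$ if and only if
\begin{equation}\label{eq:flow}
\sum_t\phi^tR_t(1)=\sum_t\phi^{t+1}R_t(\phi).
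\end{equation}
In that case, as in (\ref{eq:skew}), $g=y'Sy_{-1}=u'Sy_{-1}$ over periods $1,\dots,7$, and $g$ is a quartic form in the differences. Conditioning on $\F_7$ and using Lemma \ref{l:quad} gives $E(g\mid\psi)=v\sum_tE(R_t\mid\psi)$.

By (\ref{eq:M}), the entries of $S$ are affine in $(d_1,u_1,\dots,u_7)$. So $g$ has degree at most two in $d_1$ and in each $u_t$ with $t\ge8$. For $t\le7$ it has degree at most three in $u_t$, and the coefficient of $u_t^3$ is $\partial R_t/\partial u_t$, where $R_7=0$. This is zero whenever $R_t$ is a combination of the $W$'s with coefficients in $\mathbb R[\phi]$.

Three choices satisfy the degree bounds and (\ref{eq:flow}), with all unlisted $R_t$ equal to zero. The first, which uses (\ref{eq:sym}), is
\[
R_1=(1-\phi)W_3-(1-\phi^2)W_2+(1-\phi^3)W_1,\quad R_2=W_3,\quad R_3=-W_2,\quad R_4=W_1 .
\]
It has mean $v^2(10-2\phi-\phi^2-2\phi^3)=v^2(5+10w-7w^2+2w^3)$. The other two are
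\[
R_1=-\phi^{l+1}wW_1,\qquad R_2=\phi^lwW_1,\qquad l=0,1,
\]
with means $2v^2w^2$ and $2v^2(w^2-w^3)$. Calling the three statistics $g_1,g_2,g_3$, take $b_i=(2g_1+5g_2+2g_3)/10$ and $c_i=g_2/2$. \qed

\subsection{Proof of Theorem \ref{th:rate}: The minimax rate}\label{s:rate}

(a) All statements hold uniformly over $\mathcal M_K$. By Chebyshev's inequality, $\hat D_h$, $\hat b$ and $\hat c$ are within $O_p(n^{-1/2})$ of their means, and these means are bounded. Also $\kappa\ge\sigma^4\ge K^{-2}$ and, by (\ref{eq:four}), $\sigma^2\le|D_1|\le3\sigma^2$.

On the event $\hat D_2\le n^{-1/3}|\hat D_1|$ we have $\omega_2=O_p(n^{-1/3})$. Since $|1-\phi^s|\le sw$,
\[
|\hat\theta_s-\theta_s|\le s\omega_1\le s\sqrt{\omega_2}=O_p(n^{-1/6}).
\]
On the complementary event, $\omega_2\ge n^{-1/3}/4$ except with probability tending to zero. Then $c\ge n^{-1/3}/(4K^2)$, and
\[
\frac{\hat D_2}{\hat c}-\frac{\sigma^2}{\kappa}=\frac{\hat D_2-(\sigma^2/\kappa)\hat c}{\hat c}=O_p(n^{-1/2+1/3}).
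\]
The same order holds for $\hat\sigma^2-\sigma^2$, and hence for $\hat\theta_s-\theta_s$.

(b) We use Le Cam's two-point method. Set $y_0=0$. Given $(w,v)$, let $u_t\sim N(0,v)$ and $\alpha\sim N(0,vw)$ be independent. By (\ref{eq:rec}), the vector of differences is $N(0,\Sigma)$, where $\Sigma/v$ is a polynomial in $w$ equal to $I-w(\one\one'-I)+w\one\one'+O(w^2)$. So for a fixed matrix $\Omega$,
\[
\Sigma=v(1+w)\big[I+w^2\Omega+O(w^3)\big].
\]
Let $X$ equal $0$ with probability $3/4$ and $2\delta$ with probability $1/4$. Consider two designs:
\[
\text{(1)}\ \ w=X,\ v=1;\qquad\qquad\text{(2)}\ \ w=\delta,\ v=(1+X)/(1+\delta).
\]
For small $\delta$ and large $K$ both lie in $\mathcal M_K$. Their values of $\mu_\phi$ differ by $\delta/2$. In both, $E(w^2)=\delta^2$ and $\Sigma=(1+X)I+w^2\Omega+O(\delta^3)$.

Let $f_\Sigma$ be the $N(0,\Sigma)$ density. The map $\Sigma\mapsto L(\Sigma)=f_\Sigma/f_I$ is smooth from a neighbourhood of $I$ into $L^2(f_I)$. Hence, in that norm,
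\[
L(\Sigma)=L((1+X)I)+w^2L'(I)[\Omega]+O(\delta^3).
\]
Averaging over $X$, the two mixture densities satisfy $\int(p_1-p_2)^2/f_I=O(\delta^6)$. Since $p_1\ge\frac34f_I$, the divergence $\chi^2=\int(p_1-p_2)^2/p_1$ is at most $C\delta^6$ for a constant $C$.

Take $\delta=4\delta_0n^{-1/6}$. For $n$ units the divergence is at most $(1+C\delta^6)^n-1$, which is below one if $\delta_0$ is small. The total variation distance is then at most $1/2$. The events that $\tilde\mu$ lies within $\delta/4$ of the two values of $\mu_\phi$ are disjoint. So the two error probabilities sum to at least $1/2$, and one of them is at least $1/4$. \qed

\end{document}
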